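# Attractors for the Penrose–Fife system without Moser iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schimperna proved that the three-dimensional Penrose–Fife system with a Dirichlet condition for the temperature has global and exponential attractors. The main difficulty is to bound the temperature from above and below for large times. We give a short proof by the comparison principle, whose key step compares two rescaled copies of the temperature. No iteration over exponents is needed. The proof gives a compact absorbing set directly. It also lowers the hypothesis on the initial temperature from $L^p$ with $p>3$ to the optimal range $p>3/2$.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and put $\|\cdot\|=\|\cdot\|_2$ and $V=H^1(\Omega)$. Let $B=1-\Delta$ with the homogeneous Neumann condition.

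Let $G=(-\Delta)^{-1}$ with the homogeneous Dirichlet condition, and put $\|f\|_{H^{-1}}=\|\nabla Gf\|$. The kernel of $G$ is symmetric and satisfies $0<G(x,y)\le 1/(4\pi|x-y|)$. Thus $G$ is bounded on $L^1$, and from $L^r$ to $L^\infty$ for $r>3/2$.

The temperature $\theta>0$ and the order parameter $\chi$ solve

$$\theta_t+\Delta u=-\chi_t,\qquad u=1/\theta,\qquad u=1\text{ on }\partial\Omega,\tag{1}$$

$$\chi_t+B\chi+W'(\chi)=1-u.\tag{2}$$

As in [S], we assume

$$W\in C^2(\mathbb R),\qquad W'(0)=0,\qquad W''\ge-\lambda\ \ (\lambda\ge0),\qquad \lim_{|r|\to\infty}rW'(r)=+\infty.$$

(In [S] the limit is written with $r\to\infty$. It is meant in both directions, since the energy is taken there to be bounded below.) Adding a constant, we may assume $W\ge0$. The energy of $z=(\theta,\chi)$ is

$$E(z)=\tfrac12\|\chi\|_V^2+\int_\Omega\big(\theta-\log\theta+W(\chi)\big)\ \ge0.$$

A *datum* is a pair $z_0=(\theta_0,\chi_0)$ with $\theta_0>0$, $E(z_0)<\infty$, and $\theta_0\in L^r$ for some $r\in(6/5,2]$. We start from the same existence theorem as [S].

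**Well-posedness** ([FS, Theorem 2.1], quoted as [S, Theorem 2.1]). *Every datum gives a unique solution $S(t)z_0=(\theta(t),\chi(t))$ of (1)–(2) such that $\theta>0$ a.e. and, for all $T>0$,*

$$\theta\in H^1(0,T;H^{-1})\cap L^\infty(0,T;L^r),\qquad u-1\in L^2(0,T;H^1_0),$$

$$\chi\in H^1(0,T;L^2)\cap C([0,T];V)\cap L^2(0,T;H^2).$$

Fix $p\in(3/2,\infty)$ and $\epsilon\in(0,1)$, and put $\nu=(3+\epsilon)/4$. The phase space $\mathcal X$ consists of the data with $\theta\in L^p$ and $\chi\in\operatorname{dom}B^\nu$. Its metric is

$$d(z_1,z_2)=\|\theta_1-\theta_2\|_p+\|B^\nu(\chi_1-\chi_2)\|+\|\log^-\theta_1-\log^-\theta_2\|_1+\|\beta(\chi_1)-\beta(\chi_2)\|_1,$$

where $\beta(r)=W'(r)+\lambda r$.

### Known results

For $p>3$, Schimperna [S, Theorems 2.2, 2.4, 2.5] proved the following.

1. For data in a bounded subset of $\mathcal X$, the functions $\theta$ and $1/\theta$ are eventually bounded in $V\cap L^\infty$, and $\chi$ in $H^2$. The time and the bound depend only on the radius of the set.
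2. There is a global attractor, compact in $\mathcal X$ and bounded in these norms. This is the main theorem of [S].
3. There is an exponential attractor, compact in $\mathcal X$. Its dimension and its rate of attraction are measured in $H^{-1}\times L^2$.

That proof combines short-time estimates in fractional spaces, finite $L^q$ bootstraps for $\theta$ and $1/\theta$, and Moser iterations for both. It then uses the theory of gradient systems, the method of $\ell$-trajectories, and transitivity of exponential attraction.

Later work treats Neumann conditions [SSZ], with $\chi_0$ merely of finite energy, and dynamic boundary conditions [MRSS]. These papers also use Moser iteration, and they require $p>3$ for the upper bound on $\theta$. I know of no earlier proof of 1–3 that avoids this iteration.

### The result

Let $\mathcal Z_R$ be the set of data with

$$E(z_0)+\|G\theta_0\|_\infty\le R.$$

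For $K\ge1$ put

$$\mathcal K=\big\{(\theta,\chi):\ \theta-1\in H^1_0,\ \ \chi\in\operatorname{dom}B,\ \ K^{-1}\le\theta\le K,\ \ \|\nabla\theta\|+\|B\chi\|\le K\big\}.$$

Below, $\operatorname{dist}$ is the one-sided Hausdorff distance.

**Theorem.** *There are constants $K\ge1$, $\kappa>0$ and nondecreasing functions $T,Q$, depending only on $\Omega$ and $W$, with the following properties.*

**(a)** *$S(t)\mathcal Z_R\subset\mathcal K$ for every $R$ and all $t\ge T(R)$.*

**(b)** *There is a set $\mathcal A\subset\mathcal K$, compact in $\mathcal X$, such that $S(t)\mathcal A=\mathcal A$ for all $t\ge0$, and $\operatorname{dist}_{\mathcal X}(S(t)\mathcal Z_R,\mathcal A)\to0$ as $t\to\infty$ for every $R$.*

**(c)** *There is a positively invariant set $\mathcal M$, compact in $\mathcal X$, with $\mathcal A\subset\mathcal M\subset\mathcal K$. It has finite fractal dimension both in $H^{-1}\times L^2$ and in $\mathcal X$, and*

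$$\operatorname{dist}_{H^{-1}\times L^2}(S(t)\mathcal Z_R,\mathcal M)\le Q(R)e^{-\kappa t}\qquad(t\ge0).$$

*For $t\ge T(R)$ such an estimate also holds in $\mathcal X$, with $Q$ and $\kappa$ depending additionally on $p$ and $\epsilon$.*

Since $p>3/2$ and $\operatorname{dom}B^\nu\subset V\cap L^\infty$, a bounded subset of $\mathcal X$ lies in some $\mathcal Z_R$, with $R$ depending only on its radius. On $\mathcal K$, all the norms in statement 1 are bounded. So the Theorem contains statements 1–3 in full.

The main novelty is the proof. The range $p>3/2$, which is optimal by Section 6, and the stronger metric in (c) are by-products. We do not address smoothing at arbitrarily small times, which is mentioned without proof in [S, Remark 2.3].

### The idea

Suppose the source $\chi_t$ were absent from (1). Integrating in time and applying $G$ would give $\int_0^Lu\,dt\ge L-G\theta_0$. By scaling and comparison, $\sqrt t\,u$ would be nondecreasing. Hence

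$$2L\,u(L)\ \ge\ \int_0^Lu\,dt\ \ge\ L-G\theta_0,$$

which bounds $\theta(L)$ as soon as $L>\|G\theta_0\|_\infty$. For the full system, the total dissipation is finite. So there is a long time interval on which the source is small, and the same argument works there.

The scaling argument goes back to Bénilan and Crandall [BC]. Its combination with the Green operator, as a substitute for Moser iteration, appears in [BV, BII] for porous medium and fast diffusion equations with zero boundary data. Here we adapt it to the exponent $-1$, positive boundary data and a source.

No estimate from [S] is assumed. Besides well-posedness, we use only textbook facts: the Sobolev and Hardy inequalities, elliptic $H^2$ regularity, the chain rule for convex functionals, the Aubin–Lions lemma, and the linear heat estimate

$$\|e^{-tB}f\|_\infty\le c\,t^{-3/4}\|f\|.\tag{3}$$

Constants $c$ depend only on $\Omega$ and $W$. Constants $C$ may also depend on $R$.

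## 2. Energy estimates

The estimates in this section are standard; compare [S]. We derive them directly for the solutions above. Put

$$D=\|\nabla u\|^2+\|\chi_t\|^2,\qquad \delta(a,b)=\Big(\int_a^bD\,dt\Big)^{1/2}.$$

Testing (1) with $1-u$ and (2) with $\chi_t$ gives

$$\int_0^\infty D\,dt\le E(z_0).\tag{4}$$

For (2), this uses the chain rule [Br, Lemme 3.3]. For (1), we need only $\int_0^T\langle\theta_t,1-u\rangle\ge-\int_\Omega j(\theta_0)$, where $j(r)=r-\log r\ge0$. To obtain it, extend $\theta$ by $\theta_0$ to negative times, integrate the convexity inequality

$$j(\theta(t))-j(\theta(t-h))\le(1-u(t))\,(\theta(t)-\theta(t-h)),$$

divide by $h$, and let $h\downarrow0$.

In the spirit of the dual-space approach of [DK], give $H^{-1}\times L^2$ the equivalent norm

$$|z|^2=\|\theta+\chi\|_{H^{-1}}^2+\|\chi\|^2.$$

By (1), solutions satisfy $|z_t|^2=D$. Let a bar denote the difference of two solutions. Test the difference of (1) with $G(\bar\theta+\bar\chi)$ and the difference of (2) with $\bar\chi$. The coupling terms cancel, and

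$$\frac12\frac{d}{dt}|\bar z|^2+\int_\Omega\frac{\bar\theta^2}{\theta_1\theta_2}+\|\bar\chi\|_V^2\le\lambda\|\bar\chi\|^2.\tag{5}$$

In particular, $|\bar z(t)|\le e^{\lambda t}|\bar z(0)|$.

**Lemma 1.** *Let $\theta_0\in L^2$ and put $g=(\log\theta)_t$. Then $\theta,u\in W^{1,1}_{\rm loc}((0,\infty);L^1)$, with $\theta_t=\theta g$ and $u_t=-ug$. For $1\le a<b$,*

$$\int_a^b\big(\|g\|^2+\|\chi_t\|_V^2\big)\,dt\le c\,\delta(a-1,b)^2,\tag{6}$$

$$\sup_{[a,b]}\big(\|u-1\|_{H^1_0}+\|B\chi\|\big)\le c\,\big(1+\delta(a-1,b)\big).\tag{7}$$

*Proof.* Apply (5) to $z(\cdot+h)$ and $z$, and use $(x-y)^2/(xy)\ge(\log x-\log y)^2$. Multiply by $h^{-2}\min\{t-a+1,1\}$, integrate from $a-1$, and let $h\downarrow0$. This gives (6), and also $D\le c\,\delta(a-1,b)^2$ a.e. on $[a,b]$.

A steeper cutoff gives $g\in L^2_{\rm loc}((0,\infty);L^2)$. So $\log\theta(x,\cdot)$ is locally absolutely continuous for a.e. $x$. Since $\theta$ and $u$ are square integrable on bounded time intervals, the first assertion follows.

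For a.e. $t$, equation (2) gives $\|B\chi+W'(\chi)\|\le cD^{1/2}$. Test with $\chi$, using $rW'(r)\ge-c$, and then with $-\Delta\chi$, using $W''\ge-\lambda$. The result is $\|B\chi\|\le c(1+D^{1/2})$. This proves the bound in (7) for a.e. $t$. It holds for every $t\in[a,b]$ by continuity in $L^1$ and weak lower semicontinuity. ∎

## 3. Comparison and scaling

We use the following form of Kato's inequality [K].

**Lemma 2.** *If $w\in H^1$, $w^+\in H^1_0$ and $-\Delta w=f\in L^1$, then $w^+\le G(f\,\mathbf 1_{\{w>0\}})$.*

*Proof.* Take $0\le\psi\in C_c^\infty(\Omega)$ and test with $\min\{nw^+,1\}\,G\psi\in H^1_0\cap L^\infty$. Drop the nonnegative term containing $|\nabla w|^2$ and let $n\to\infty$. We obtain

$$\int_\Omega w^+\psi=\int_\Omega\nabla w^+\cdot\nabla G\psi\le\int_{\{w>0\}}f\,G\psi=\int_\Omega\psi\,G(f\,\mathbf 1_{\{w>0\}}).\qquad∎$$

Write $\mathcal P\theta=\theta_t+\Delta(1/\theta)$. Call a positive function $\theta$ *regular* on $[s,t]$ if

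$$\theta\in W^{1,1}(s,t;L^1),\qquad 1/\theta\in L^2(s,t;H^1),\qquad \mathcal P\theta\in L^1(\Omega\times(s,t)).$$

Boundary values are understood through the trace of $1/\theta$. If $\theta_0\in L^2$, then by Lemma 1 the temperature is regular on compact subintervals of $(0,\infty)$, and $\mathcal P\theta=-\chi_t$.

**Lemma 3 (comparison).** *Let $\theta_1,\theta_2$ be regular on $[s,t]$, with $\theta_1\le\theta_2$ on $\partial\Omega$. Then*

$$G(\theta_1-\theta_2)^+(t)\le G(\theta_1-\theta_2)^+(s)+\int_s^tG\big[(\mathcal P\theta_1-\mathcal P\theta_2)\mathbf 1_{\{\theta_1>\theta_2\}}\big].\tag{8}$$

*In particular, if $\theta_1(s)\le\theta_2(s)$, and $\mathcal P\theta_1\le\mathcal P\theta_2$ on $\{\theta_1>\theta_2\}$, then $\theta_1(t)\le\theta_2(t)$.*

*Proof.* Put $w=1/\theta_2-1/\theta_1$. Then $\{w>0\}=\{\theta_1>\theta_2\}$ and $-\Delta w=\mathcal P\theta_1-\mathcal P\theta_2-(\theta_1-\theta_2)_t$. At a.e. time, Lemma 2 gives

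$$0\le w^+\le G\big[(\mathcal P\theta_1-\mathcal P\theta_2)\mathbf 1_{\{\theta_1>\theta_2\}}\big]-\partial_tG(\theta_1-\theta_2)^+.$$

Integrating in time gives (8). The last assertion follows because the kernel of $G$ is positive. ∎

The next lemma is the key step.

**Lemma 4 (scaling).** *Let $\theta=1/u$ be regular on $[0,L]$, with $u=1$ on $\partial\Omega$. Suppose that $|\mathcal P\theta|\le m(t)\,\theta$, where $\int_0^Lm\le\log2$. Then*

$$\int_0^{L/16}u\,dt\le2L\,u(L)\qquad\text{a.e. in }\Omega.$$

*Proof.* For a positive absolutely continuous function $\gamma(s)$, define a rescaled copy $\Theta$ of $\theta$ by

$$\Theta(\sigma(s))=\gamma(s)\,\theta(s),\qquad \sigma(s)=\int_0^s\gamma^2.$$

It is regular, and direct differentiation gives

$$(\mathcal P\Theta)(\sigma(s))=\frac1\gamma\Big(\mathcal P\theta+\frac{\gamma'}{\gamma}\,\theta\Big)(s).$$

Put $k(s)=\int_0^sm$, so that $1\le e^k\le2$. Fix $0<t\le L/16$, and define $\mu>0$ by

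$$\mu^2\int_0^te^{2k}=\int_0^Le^{-2k}=:\sigma_*.$$

Then $1\le L/(16t)\le\mu^2\le L/t$.

Let $\Theta_1$ and $\Theta_2$ be the copies given by $\gamma=e^{-k}$ and $\gamma=\mu e^k$, respectively. On $[0,\sigma_*]$ we have $\mathcal P\Theta_1\le0\le\mathcal P\Theta_2$. Moreover $\Theta_1(0)\le\Theta_2(0)$, and $\Theta_1\le1\le\Theta_2$ on $\partial\Omega$. By Lemma 3,

$$e^{-k(L)}\theta(L)=\Theta_1(\sigma_*)\le\Theta_2(\sigma_*)=\mu e^{k(t)}\theta(t).$$

Hence $u(t)\le4\sqrt{L/t}\;u(L)$. Integrate over $0<t\le L/16$. ∎

## 4. The absorbing set: proof of (a)

It suffices to treat $z_0\in\mathcal Z_R$ with $\theta_0\in L^2$. Indeed, the truncated data $(\min\{\theta_0,n\},\chi_0)$ lie in $\mathcal Z_R$ and converge to $z_0$ in $|\cdot|$. Their solutions converge by (5), and $\mathcal K$ is closed in this norm.

By (4), $\delta(0,\infty)^2\le R$. By (7), $\|\chi(t)\|_\infty\le C$ for $t\ge1$.

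**Step 1. The time average of $u$ is bounded below.** We have $\mathbf 1_{\{\theta>2\}}\le2|1-u|$. Hardy's inequality says that $\|v/|x-\cdot|\,\|\le2\|\nabla v\|$ for $v\in H^1_0$. Therefore

$$G\big(|\chi_t|\mathbf 1_{\{\theta>2\}}\big)(x)\le\frac1{2\pi}\int_\Omega|\chi_t|\,\frac{|1-u|}{|x-y|}\,dy\le\frac1\pi\|\chi_t\|\,\|\nabla u\|\le D.$$

Apply (8) with $\theta_1=\theta$ and $\theta_2\equiv2$. It gives $G(\theta(t)-2)^+\le G\theta(s)+E(z_0)$. As $s\downarrow0$, $G\theta(s)\to G\theta_0$ in $H^1_0$. Hence $G\theta(t)\le R+c$ for all $t$.

Integrating (1) in time and applying $G$ gives

$$\int_a^bu\,dt=b-a+G(\theta+\chi)(b)-G(\theta+\chi)(a).\tag{9}$$

Since $G\theta(b)\ge0$, there is a positive integer $C_1=C_1(R)$ such that

$$\int_a^bu\,dt\ge b-a-C_1\qquad\text{a.e. in }\Omega,\quad 1\le a<b.\tag{10}$$

**Step 2. The dissipation controls the source.** We have $-\Delta(u-1)=\theta g+\chi_t$, and $\theta<1$ on $\{u>1\}$. So Lemma 2 gives $u\le1+G(|g|+|\chi_t|)$. By (6),

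$$\int_a^{a+1}\|u\|_\infty^2\,dt\le C\qquad(a\ge1).\tag{11}$$

Let $a\ge2$ and $J=(a-1,a+1)$. Differentiating (2), we see that $v=\chi_t\in L^2(J;V)$ is a weak solution of

$$v_t+Bv=f:=ug-W''(\chi)\chi_t.$$

By (6) and (11), both $f$ and $v$ have norm at most $C\delta(a-2,a+1)$ in $L^1(J;L^2)$. With $\zeta(t)=t-a+1$, Duhamel's formula reads

$$\zeta(t)v(t)=\int_{a-1}^te^{-(t-s)B}(\zeta f+v)(s)\,ds.$$

The singularity in (3) is integrable, and $\zeta\ge1$ on $[a,a+1]$. Therefore

$$\int_a^{a+1}\|\chi_t\|_\infty\,dt\le C\,\delta(a-2,a+1)\qquad(a\ge2).\tag{12}$$

**Step 3. The function $u$ is bounded above.** Let $t\ge3$. By (11), there is $s\in(t-1,t)$ with $\|u(s)\|_\infty\le C$. For $\tau\in[s,t]$ put

$$u_1(\tau)=M-\chi(\tau)+\int_s^\tau\|\chi_t\|_\infty.$$

Choose $M=M(R)$ so large that

$$u_1\ge\max\{1,\ \|u(s)\|_\infty,\ 1-\chi-W'(\chi)\}.$$

Since $u_1$ is nondecreasing in time, (2) gives

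$$\mathcal P(1/u_1)\le-\Delta\chi=-\chi_t+\big(1-\chi-W'(\chi)\big)-u\le\mathcal P\theta+u_1-u.$$

Thus $\mathcal P(1/u_1)\le\mathcal P\theta$ on $\{1/u_1>\theta\}$, and Lemma 3 yields $u(t)\le u_1(t)$. By (12),

$$\|u(t)\|_\infty\le C\qquad(t\ge3).\tag{13}$$

**Step 4. The solution visits a fixed set.** Put $L=32C_1$, and divide $[1,1+N(L+2)]$ into $N$ intervals of length $L+2$. By (4), one of them, say $[a-2,a+L]$ with $a\ge3$, satisfies

$$\delta(a-2,a+L)\le\sqrt{R/N}.$$

By (13), on $[a,a+L]$ we have $|\mathcal P\theta|=|\chi_t|\le m\theta$ with $m=C\|\chi_t\|_\infty$. By (12),

$$\int_a^{a+L}m\le CL\sqrt{R/N}.$$

Fix $N=N(R)\ge R$ so that the right side is at most $\log2$. At the time $\tau=a+L$, Lemma 4 and (10) give

$$2L\,u(\tau)\ge\int_a^{a+L/16}u\,dt\ge\frac L{16}-C_1=\frac L{32}.$$

So $\theta(\tau)\le64$. Since $N\ge R$, (7) also gives $\|u(\tau)\|_V+\|B\chi(\tau)\|\le c$. As $-\log\theta\le u$, these bounds control $E(z(\tau))$ and $G\theta(\tau)$ independently of $R$.

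We have found a constant $R_0$, depending only on $\Omega$ and $W$, and a time $T_1(R)=1+N(L+2)$ such that

$$\theta(\tau)\le64\quad\text{and}\quad z(\tau)\in\mathcal Z_{R_0}\qquad\text{for some }\tau\in[3,T_1(R)].\tag{14}$$

**Step 5. Conclusion.** Apply (14) first to $z_0$, and then repeatedly with $R=R_0$. This gives times $\tau_0<\tau_1<\cdots$ with

$$\tau_0\le T_1(R),\qquad 3\le\tau_{n+1}-\tau_n\le T_1(R_0),\qquad\theta(\tau_n)\le64.$$

For the solution restarted at $\tau_0$, the constants in (7), (12) and (13) depend only on $\Omega$ and $W$. Hence

$$\|u(t)\|_\infty+\|u(t)-1\|_{H^1_0}+\|B\chi(t)\|+\int_t^{t+1}\|\chi_t\|_\infty\le c\qquad(t\ge\tau_1).$$

On $[\tau_n,\tau_{n+1}]$, with $n\ge1$, compare $\theta$ with the spatially constant function

$$\theta_2(t)=64+\int_{\tau_n}^t\|\chi_t\|_\infty.$$

It satisfies $\mathcal P\theta_2=\|\chi_t\|_\infty\ge\mathcal P\theta$, so Lemma 3 gives $\theta\le\theta_2\le c$. Finally, $\nabla\theta=-\theta^2\nabla u$ is bounded in $L^2$.

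This proves (a) with $T(R)=T_1(R)+T_1(R_0)$. Since the sets $\mathcal Z_R$ increase with $R$, we may take $T$ nondecreasing. ∎

## 5. The attractors: proof of (b) and (c)

The set $\mathcal K$ is compact for $|\cdot|$. Differences of its elements satisfy

$$\|\bar\theta\|^2\le\|\bar\theta\|_{H^{-1}}\|\nabla\bar\theta\|,\qquad\|\bar\theta\|_\infty\le K,\qquad\|B^\nu\bar\chi\|\le\|\bar\chi\|^{1-\nu}\|B\bar\chi\|^\nu.$$

Also, $\log^-$ and $\beta$ are Lipschitz on the relevant ranges. So there are $\alpha,c'>0$, depending also on $p$ and $\epsilon$, such that

$$d(z_1,z_2)\le c'|z_1-z_2|^\alpha\qquad(z_1,z_2\in\mathcal K).$$

Within $\mathcal K$, therefore, compactness, finite fractal dimension, attraction and exponential attraction all pass from $|\cdot|$ to $d$. From now on we work with $|\cdot|$, for which each $S(t)$ is Lipschitz by (5).

Put

$$\mathcal B=\{z\in\mathcal K:\ S(t)z\in\mathcal K\text{ for all }t\ge0\}.$$

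This set is compact and positively invariant. By (a), it contains $S(t)\mathcal Z_R$ for $t\ge T(R)$.

**Proof of (b).** The nonempty compact sets $S(t)\mathcal B$ decrease in $t$. So they converge in Hausdorff distance to the compact set

$$\mathcal A=\bigcap_{t\ge0}S(t)\mathcal B.$$

Thus $\mathcal A$ attracts $\mathcal B$, and hence every $\mathcal Z_R$. A continuous map commutes with decreasing intersections of compact sets, so $S(t)\mathcal A=\mathcal A$. ∎

This completes the proof of the main theorem of [S].

**Proof of (c).** We use the covering argument familiar from [EMZ, MP, CL], and give it in full.

For two solutions in $\mathcal B$, the integral in (5) is at least $K^{-2}\|\bar\theta\|^2$. Since $|\bar z|^2\le c(\|\bar\theta\|^2+\|\bar\chi\|^2)$, Gronwall's lemma gives a fixed $\ell>0$ such that

$$|\bar z(\ell)|^2\le\tfrac18|\bar z(0)|^2+2\lambda\int_0^\ell\|\bar\chi\|^2dt.\tag{15}$$

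Estimate (5) also gives $\int_0^\ell(\|\bar\theta\|^2+\|\bar\chi\|_V^2)\le c|\bar z(0)|^2$. By (2), $\|\bar\chi_t\|_{V'}\le c(\|\bar\theta\|+\|\bar\chi\|_V)$. Hence the map $z(0)\mapsto\chi$ is Lipschitz, with some constant $c_0$, from $\mathcal B$ into

$$Y=L^2(0,\ell;V)\cap H^1(0,\ell;V').$$

By the Aubin–Lions lemma, $Y$ embeds compactly in $L^2(\Omega\times(0,\ell))$. Fix $\eta>0$ with $2\lambda\eta^2\le1/8$. Cover the ball of radius $c_0$ in $Y$ by $N_0$ sets of $L^2$-diameter at most $\eta$.

By translating and scaling this cover, any $U\subset\mathcal B$ of diameter at most $r$ splits into at most $N_0$ pieces on which the last term of (15) is at most $r^2/8$. Thus $S(\ell)U$ is a union of at most $N_0$ sets of diameter at most $r/2$.

Let $r_0=1+\operatorname{diam}\mathcal B$. By induction, $\mathcal B_n=S(n\ell)\mathcal B$ contains an $r_02^{-n}$-net $F_n$ with at most $N_0^n$ points. Define

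$$\mathcal M=\overline{\bigcup_{n\ge0}\ \bigcup_{t\ge0}S(t)F_n}\ \subset\mathcal B.$$

This set is compact and positively invariant. It contains $\mathcal A$, because $\mathcal A\subset\mathcal B_n$ for every $n$.

*Attraction.* If $t\ge T(R)+n\ell$, then $S(t)\mathcal Z_R\subset\mathcal B_n$, which lies within $r_02^{-n}$ of $\mathcal M$. If $t\le T(R)$, then (4) gives

$$|z(t)|\le|z_0|+\sqrt{R\,T(R)}\le C.$$

Here we used $\|\theta_0\|_{H^{-1}}^2=\int_\Omega\theta_0G\theta_0\le R\|\theta_0\|_1\le2R^2$. The estimate in (c) follows, with $\kappa=(\log2)/\ell$.

*Dimension.* Fix $n\ge1$. If $i\ge n$ or $t\ge n\ell$, then $S(t)F_i\subset\mathcal B_n$. So $\mathcal M$ is contained in the union of $\mathcal B_n$ and at most $nN_0^n$ orbit segments of duration $n\ell$. These segments have length at most $cn$, because $|z_t|^2=D\le c$ on $\mathcal B$ by (2).

Hence $\mathcal M$ is covered by at most $cn^2(2N_0)^n$ balls of radius $r_02^{-n}$. Its fractal dimension in $H^{-1}\times L^2$ is at most $\log_2(2N_0)$. ∎

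## 6. Sharpness

**Corollary.** *For any datum, $\theta(t)\in L^\infty$ for all large $t$ if and only if $G\theta_0\in L^\infty$. In particular, eventual boundedness fails for some data with $\theta_0\in L^{3/2}$.*

*Proof.* Sufficiency is part (a). For necessity, note that (9) holds for every solution, with $a=0$ allowed. Since $u>0$, it gives

$$G\theta_0\le t+G\theta(t)+G(\chi(t)-\chi_0).$$

The right side is bounded if $\theta(t)$ is bounded.

For an example, assume $0\in\Omega$ and take $\chi_0=0$. Let $\theta_0=|x|^{-2}/\log(1/|x|)$ in a small ball about $0$, and $\theta_0=1$ elsewhere. This datum has finite energy, and $\theta_0\in L^{3/2}$. But $\int_\Omega\theta_0(y)|y|^{-1}dy=\infty$, so $G\theta_0(x)\to\infty$ as $x\to0$ by Fatou's lemma. ∎

This is consistent with the criticality of $p=3$ for *instantaneous* smoothing, discussed in [SSZ]. The bound in part (a) holds after a waiting time, which is all that the attractors require.

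## References

[BC] Ph. Bénilan and M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23–39.

[BII] M. Bonforte, P. Ibarrondo and M. Ispizua, *The Cauchy–Dirichlet problem for singular nonlocal diffusions on bounded domains*, arXiv:2203.12545.

[BV] M. Bonforte and J. L. Vázquez, *A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains*, Arch. Ration. Mech. Anal. 218 (2015), 317–362.

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[CL] I. Chueshov and I. Lasiecka, *Long-time behavior of second order evolution equations with nonlinear damping*, Mem. Amer. Math. Soc. 195 (2008), no. 912.

[DK] A. Damlamian and N. Kenmochi, *Evolution equations generated by subdifferentials in the dual space of $H^1(\Omega)$*, Discrete Contin. Dynam. Systems 5 (1999), 269–278.

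[EMZ] M. Efendiev, A. Miranville and S. Zelik, *Exponential attractors for a nonlinear reaction-diffusion system in $\mathbb R^3$*, C. R. Acad. Sci. Paris Sér. I 330 (2000), 713–718.

[FS] E. Feireisl and G. Schimperna, *Large time behaviour of solutions to Penrose–Fife phase change models*, Math. Methods Appl. Sci. 28 (2005), 2117–2132.

[K] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.

[MP] J. Málek and D. Pražák, *Large time behavior via the method of $\ell$-trajectories*, J. Differential Equations 181 (2002), 243–279.

[MRSS] A. Miranville, E. Rocca, G. Schimperna and A. Segatti, *The Penrose–Fife phase-field model with coupled dynamic boundary conditions*, arXiv:1301.5563.

[S] G. Schimperna, *Global and exponential attractors for the Penrose–Fife system*, arXiv:0801.2655.

[SSZ] G. Schimperna, A. Segatti and S. Zelik, *Asymptotic uniform boundedness of energy solutions to the Penrose–Fife model*, J. Evol. Equ. 12 (2012), 863–890; arXiv:1108.1729.
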